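\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}

\title{Isotypies for the sporadic groups and their covers and automorphism groups via a cubic congruence}
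\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Sambale proved Broué's isotypy conjecture for the sporadic groups, their covers and their automorphism groups. His treatment of the non-principal blocks rests on decomposition matrices extracted from the character tables and on a computer enumeration of lattice embeddings. We give a proof which needs neither. A congruence for triple products of generalized decomposition numbers allows us to determine these numbers by hand. The argument applies to blocks of arbitrary finite groups with the same numerical invariants.
\end{abstract}

\section{Introduction}
Let $B$ be a $p$-block of a finite group $G$ with abelian defect group $D$, and let $b$ be its Brauer correspondent in $H:=\N_G(D)$. On the level of characters, Broué's conjecture~\cite{Broue} predicts that $B$ and $b$ are isotypic. Rouquier~\cite{Rouquier} confirmed this for the principal blocks of the almost simple sporadic groups. Sambale~\cite{Sambale} added the non-principal blocks and obtained the following result.

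\begin{Theorem}\label{main}
Suppose that the finite group $G$ has a perfect normal subgroup $S$ such that $S/\Z(S)$ is a sporadic simple group and $G/\Z(S)\le\Aut(S)$. Then every block of $G$ with abelian defect group $D$ is isotypic to its Brauer correspondent in $\N_G(D)$.
\end{Theorem}

The substance of \cite{Sambale} is the case $D\cong Z_p\times Z_p$ with $p\in\{3,5,7\}$. For $p=3$ the argument there is general. For $p=5$ and $p=7$, the ordinary decomposition matrix of each block is computed up to basic sets. Where necessary, Plesken's algorithm then lists the candidates for the generalized decomposition matrices, and these are tested against contribution matrices of size up to $27\times27$. Some information beyond the orthogonality relations is indeed needed. For instance, the later algorithm of Ardito and Sambale~\cite[Theorem~5]{AS} yields an isotypy for none of the five types of $5$-blocks which occur.

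We observe that the missing information is almost entirely local. The generalized decomposition numbers satisfy a cubic congruence (Lemma~\ref{cubic}), and with its help they can be found by short counting arguments. This leads to a theorem in which the sporadic groups play no role. We say that $B$ satisfies (IN) if the numbers $(|G|/\chi(1))_{p'}$ for $\chi\in\Irr(B)$ and $(|H|/\psi(1))_{p'}$ for $\psi\in\Irr(b)$ agree modulo $p$, up to order and signs. For our blocks this is Conjecture~B of Isaacs and Navarro~\cite{IN}.

\begin{Theorem}\label{general}
Let $B$ be a block of a finite group with defect group $D\cong Z_p\times Z_p$ and Brauer correspondent $b$ such that $k(B)=k(b)$. Then $B$ and $b$ are isotypic in each of the following cases:
\begin{enumerate}[(i)]
\item $p=3$;
\item $p=5$ and $(k(b),l(b))\in\{(14,6),(16,12),(16,14),(20,14),(20,16)\}$;
\item $p=7$ and $(k(b),l(b))=(27,21)$;
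\item $p=7$, $(k(b),l(b))=(27,24)$ and $B$ satisfies \textup{(IN)}.
\end{enumerate}
\end{Theorem}

Part~(i) is due to Sambale~\cite[Theorem~3]{Sambale}; we include a proof. From his paper we also borrow the plan of comparing generalized decomposition matrices, the use of the $*$-construction, and the idea of separating rational and irrational parts for the inertial quotient $D_{12}$. None of its lemmas or matrices is used. Combining columns of generalized decomposition numbers with class multiplication constants is an old technique of Brauer and Suzuki (see \cite{Brauer}), but we have not found Lemma~\ref{cubic} in the literature. Like \cite{Sambale}, we rely on Rouquier's theorem, on the list of the relevant blocks, and on Alperin's weight conjecture for them.

Our notation is standard. We fix a large enough $p$-modular system $(K,\OO,F)$ and denote the maximal ideal of $\OO$ by $\pp$. We write $k(B):=\lvert\Irr(B)\rvert$ and $l(B):=\lvert\IBr(B)\rvert$, while $k(X)$ is the class number of a group $X$ and $Z_n$ is a cyclic group of order $n$. Let $b_D$ be a block of $\C_G(D)$ inducing $B$, let $T:=\N_G(D,b_D)$, and let $E:=T/\C_G(D)\le\Aut(D)$ be the inertial quotient. For $u\in D$ let $b_u$ and $\beta_u$ be the blocks of $\C_G(u)$ and $\C_H(u)$ induced by $b_D$. An \emph{isotypy} between $B$ and $b$ is a family of perfect isometries $I^{\langle u\rangle}$ from $b_u$ to $\beta_u$, indexed by the cyclic subgroups of $D$, such that $I^{\langle u\rangle}\circ d^u=d^u\circ I^1$ for all $u\in D$. Here $d^u$ is the generalized decomposition map belonging to $(u,b_u)$ or $(u,\beta_u)$.

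\section{The general method}

\subsection{Step 1: Reduce Theorem~\ref{main} to Theorem~\ref{general}}
An isotypy between $B$ and $b$ is known to exist if $D$ is cyclic \cite{Broue,Watanabe}, if $|E|\le4$ \cite{BPnil,Usami,PU1,PU2}, or if $D\cong Z_2^3$ \cite{KKL}. So let $G$, $S$ and $B$ be as in Theorem~\ref{main} with $D$ non-cyclic. We have $|G:S|\le2$, and $D\cap S$ is a defect group of a block of $S$ covered by $B$. The kernel of $B$ is a $p'$-subgroup of $\Z(S)$. Factoring it out affects neither $D$ nor $k(B)$, $l(B)$ and (IN). Hence we may consult Noeske's list \cite{Noeske} of the faithful blocks of the groups $S$ with non-cyclic abelian defect groups.

Let $p=2$. If $D\cap S$ is cyclic, then the group $E$ of odd order centralizes $D\cap S$ and $D/D\cap S$, so $E=1$. Otherwise $|D\cap S|=4$, or $G=S\in\{J_1,Co_3\}$ and $|D|=8$. Thus $|D|\le8$, and the results just quoted apply.

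Let $p>2$, so that $D\le S$. If $B$ covers the principal block of $S$, then $B$ is the principal block up to multiplication by a linear character of $G/S$. Moreover, $\Z(S)$ is then a $p'$-group in the kernel of $B$, and Rouquier's theorem \cite{Rouquier} applies. In all other cases the list shows that $D\cong Z_p\times Z_p$, and one of the following holds:
\begin{itemize}
\item $p=3$;
\item $p=5$ and $(k(B),l(B))$ is one of the five pairs in Theorem~\ref{general}(ii);
\item $p=7$, $(k(B),l(B))=(27,21)$ and $G$ is $2.Co_1$ or the Baby Monster $BM$;
\item $p=7$, $(k(B),l(B))=(27,24)$ and $G$ is $BM$, $2.BM$ or $M$.
\end{itemize}
For $p=5$ and $G\ne S$, the two numbers are not recorded in \cite{Noeske}. They are read off from the ATLAS \cite{Atlas} and are tabulated in \cite[Table~1]{Sambale}. They are the same for isoclinic variants of $G$.

Alperin's weight conjecture holds for $B$, that is, $l(B)=l(b)$. Indeed, the sporadic groups satisfy Späth's inductive condition \cite{Spath}; see \cite[Theorem~1.1]{Zhang}, which completes work of An, Breuer, Wilson and others. A proof of the conjecture for all finite groups has been given in \cite{OpenAI}. Now \eqref{count} below gives $k(B)=k(b)$. Finally, the three blocks in the last item satisfy (IN) by work of An and Wilson \cite{AW1,AW2}, as we explain at the end of Section~\ref{sec7}. It is therefore enough to prove Theorem~\ref{general}.

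\subsection{Step 2: Choose basic sets}
From now on $G$ is arbitrary, $p$ is odd and $D\cong Z_p\times Z_p$. Everything we say about $B$ applies to $b$ as well. All characters in a block of defect $2$ have height $0$ (see \cite[Theorem~IV.4.18]{Feit}). Let $\mathcal R$ represent the $E$-orbits on $D\setminus\{1\}$.

Let $1\ne u\in D$. By Maschke's theorem, $\langle u\rangle$ has a complement in $D$ which is invariant under $\N_E(\langle u\rangle)$. Hence $\N_E(\langle u\rangle)$ is abelian, and $\C_E(u)$ is cyclic of order $e=e_u$ dividing $p-1$. By Watanabe~\cite{Watanabe}, a block with abelian defect group and cyclic hyperfocal subgroup is perfectly isometric to its Brauer correspondent. This applies to $b_u$, whose correspondent $\beta_u$ is Morita equivalent to the group algebra of
\[L_u:=D\rtimes\C_E(u)\cong Z_p\times(Z_p\rtimes Z_e)\]
by Külshammer~\cite{Kuelshammer}. Thus both $b_u$ and $\beta_u$ are perfectly isometric to $L_u$. In particular $l(b_u)=e_u$, and
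\begin{equation}\label{count}
k(B)-l(B)=\sum_{u\in\mathcal R}e_u,\qquad p^2-1=\sum_{u\in\mathcal R}\frac{|E|}{e_u}.
\end{equation}

We call the image $\phi_1,\ldots,\phi_e$ of $\IBr(L_u)$ under a perfect isometry a \emph{standard basic set} for $b_u$. Then $-\phi_1,\ldots,-\phi_e$ is standard too. We fix a standard basic set, the same one for all generators of $\langle u\rangle$. Let $Q_u$ be the corresponding generalized decomposition matrix of $B$. Its row belonging to $\chi\in\Irr(B)$ is denoted by $r^u_\chi$, and we put
\[a^u_\chi:=\text{the sum of the entries of }r^u_\chi.\]
The entries of $Q_u$ lie in $\ZZ[\zeta]$ for a primitive $p$-th root of unity $\zeta$, and $Q_{u^j}$ arises from $Q_u$ by $\zeta\mapsto\zeta^j$. Perfect isometries preserve Cartan matrices. So with $t:=(p-1)/e$, the orthogonality relations read
\begin{equation}\label{orth}
Q_u^{\mathrm T}\overline{Q_u}=C_u:=p(\delta_{ij}+t)_{i,j=1}^e,\qquad Q_u^{\mathrm T}\overline{Q_v}=0\quad\text{if $u$ and $v$ are not $E$-conjugate}.
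\end{equation}
For $\phi\in\IBr(b_u)$ let $f_{u,\phi}:=\sum_\chi\overline{d^u_{\chi\phi}}\chi$. This class function vanishes outside the $p$-section of $u$, and $f_{u,\phi}(us)=\Phi_\phi(s)$ for $p$-regular $s\in\C_G(u)$, where $\Phi_\phi$ is the projective indecomposable character. In particular, $f_{u,\phi}(g)\in\lvert\C_G(g)\rvert\OO$ for all $g\in G$.

\subsection{Step 3: Reduce the isotypy to a comparison of rows}
Let $\mathcal U$ contain one generator of one subgroup from each $E$-orbit of subgroups of order $p$ in $D$. By the \emph{rows of $B$} we mean the rows of the matrix $(Q_u:u\in\mathcal U)$. The next lemma is a variant of criteria of Broué \cite{Broue} and Horimoto--Watanabe \cite{HW}.

\begin{Lemma}\label{crit}
If $B$ and $b$ have the same rows up to order and signs, for some choice of standard basic sets, then $B$ and $b$ are isotypic.
\end{Lemma}
\begin{proof}
Let $I$ be an isometry which sends each $\chi\in\Irr(B)$ to an element of $\pm\Irr(b)$ with the same row. For $u\in\mathcal U$, passing through $L_u$ gives a perfect isometry $I^{\langle u\rangle}$ from $b_u$ to $\beta_u$ which matches the two basic sets. Thus $I^{\langle u\rangle}\circ d^u=d^u\circ I$. Galois conjugation extends this equation to all generators of $\langle u\rangle$, and conjugation in $T$ provides the isometries for the other subgroups of order $p$.

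It remains to see that $I$ is perfect. For $g\in G$ let $\mu_g:=\sum_\chi\overline{\chi(g)}I(\chi)$. If $g$ is $p$-singular, then $\mu_g$ is an $\OO$-linear combination of the functions $I(f_{u,\phi})$, and hence of the analogous functions for $b$. So $\mu_g$ vanishes on the $p$-regular elements, and $\mu_g(h)\in\lvert\C_H(h)\rvert\OO$ for all $h\in H$. Now let $g$ be $p$-regular. The same argument for $I^{-1}$ shows that $\mu_g$ vanishes on the $p$-singular elements. Hence $\mu_g$ is an $\OO$-linear combination of projective characters, and again $\mu_g(h)\in\lvert\C_H(h)\rvert\OO$. By symmetry, $\mu_g(h)\in\lvert\C_G(g)\rvert\OO$ in both cases.
\end{proof}

\subsection{Step 4: Derive congruences}
Our first lemma collects standard facts on the contributions $m^u_{\chi\psi}:=r^u_\chi C_u^{-1}\overline{r^u_\psi}^{\,\mathrm T}$.

\begin{Lemma}\label{linear}
\begin{enumerate}[(i)]
\item For every $\chi\in\Irr(B)$ there is an $E$-stable generalized character $g_\chi$ of $D$ such that $g_\chi(u)\equiv|a^u_\chi|^2\pmod p$ for $1\ne u\in D$.
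\item The signs of the basic sets can be chosen such that, for some $c\in\OO^\times$, we have $a^u_\chi\equiv c\,\chi(1)_{p'}\pmod\pp$ for all $\chi\in\Irr(B)$ and $1\ne u\in D$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $p^2C_u^{-1}=(p\delta_{ij}-t)$ and $et=p-1$, we have
\begin{equation}\label{contr}
e_up^2m^u_{\chi\psi}\equiv a^u_\chi\overline{a^u_\psi}\pmod p.
\end{equation}
Let $\psi^{(u)}$ be the class function supported on the $p$-section of $u$ with $\psi^{(u)}(us)=\sum_{\phi\in\IBr(b_u)}d^u_{\psi\phi}\phi(s)$. Then $m^u_{\chi\psi}=(\chi,\psi^{(u)})$.

(i) For an $E$-stable generalized character $\lambda$ of $D$ with $\lambda(1)=0$, the function $\lambda*\chi=\sum_{u\in\mathcal R}\lambda(u)\chi^{(u)}$ is a generalized character by Broué--Puig \cite{BPstar}. Taking $\lambda=\sum_{y\in E}(\mu^y-1)$ with $\mu\in\Irr(D)$, we obtain
\[\sum_{1\ne u\in D}(\mu(u)-1)\,e_um^u_{\chi\chi}\in\ZZ.\]
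Put $g_\chi(u):=e_up^2m^u_{\chi\chi}$ for $u\ne1$ and $g_\chi(1):=-\sum_{u\ne1}g_\chi(u)$. The displayed sum is $(g_\chi,\overline\mu)$, so $g_\chi$ is a generalized character.

(ii) The central character $\omega_\chi$ maps $\sum_g\overline{\psi^{(u)}(g)}g\in\Z(\OO G)$ to $|G|m^u_{\chi\psi}/\chi(1)$. Modulo $\pp$ this does not depend on $\chi\in\Irr(B)$. By a theorem of Brauer, $p^2m^u_{\psi\psi}$ is a unit for characters of height $0$ (see \cite[Proposition~1.36]{habil}). So \eqref{contr} gives $a^u_\chi\equiv c_u\chi(1)_{p'}\pmod\pp$ with a unit $c_u$. The values of $g_\chi$ are congruent to each other modulo $\pp$. Hence $c_u\equiv\pm c_v$ for all $u,v\ne1$, and we can adjust the signs.
\end{proof}

We keep this choice of signs. Thus $a^u_\chi\equiv a^v_\chi\not\equiv0\pmod\pp$ for all $u,v\ne1$. The following congruence is the key to the proof.

\begin{Lemma}\label{cubic}
Let $u,v,w\in D\setminus\{1\}$, not necessarily distinct. If $x$, $y$, $z$ are $\OO$-linear combinations of the columns of $Q_u$, $Q_v$, $Q_w$ respectively, then
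\[\sum_{\chi\in\Irr(B)}\frac{x_\chi y_\chi z_\chi}{a^u_\chi}\equiv0\pmod\pp.\]
\end{Lemma}
\begin{proof}
By linearity we may assume that $x_\chi=d^u_{\chi\phi}$ and $y_\chi=d^v_{\chi\phi'}$ with $\phi\in\IBr(b_u)$ and $\phi'\in\IBr(b_v)$. The element
\[X:=\frac1p\sum_{g\in G}\overline{f_{u,\phi}(g)}\,g\]
lies in $\Z(\OO G)$, and $\omega_\chi(X)=|G|x_\chi/(p\chi(1))$. Define $Y$ in the same way from $f_{v,\phi'}$. The coefficient of $g^{-1}$ in $XY$ is
\begin{equation}\label{coeff}
\sum_{\chi\in\Irr(B)}\frac{|G|}{p^2\chi(1)}\,x_\chi y_\chi\,\chi(g).
\end{equation}
Let $C:=\C_G(w)$. We claim that the Brauer homomorphism $\Z(\OO G)\to\Z(FC)$ annihilates $XY$. If so, then \eqref{coeff} lies in $\pp$ for $g=ws$ and every $p$-regular $s\in C$. The irreducible Brauer characters of $C$ are linearly independent modulo $\pp$. So we may replace $\chi(g)$ by $z_\chi$ in \eqref{coeff}, and Lemma~\ref{linear}(ii) finishes the proof.

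If the coefficient of $g\in C$ in $X$ is a unit, then $g$ is $p$-singular and $\lvert\C_G(g)\rvert_p=p$. Hence the $p$-part of $g$ generates $\langle w\rangle$. The image of $X$ is therefore a sum of terms $w^jX_\Phi$, reduced modulo $\pp$, where
\[X_\Phi:=\frac1p\sum_{s\in C}\overline{\Phi(s)}\,s\]
and $\Phi$ is a projective indecomposable character in a block $\beta$ of $C$ conjugate to $b_u$. The same holds for $Y$, with $b_v$ in place of $b_u$. Thus it suffices to show that $X_\Phi X_\Psi\in p\OO C$. This is clear if $\Phi$ and $\Psi$ lie in different blocks. Otherwise, as in \eqref{coeff}, the coefficients of $X_\Phi X_\Psi$ are the values of
\[\sum_{\psi\in\Irr(\beta)}\frac{|C|}{p^2\psi(1)}\,(\Phi,\psi)(\Psi,\psi)\,\psi.\]
The summands have coefficients in $\OO$ and do not change when $\psi$ is replaced by $-\psi$. Now $\Irr(L_u)$ is partitioned into sets $\{\lambda\times\xi:\lambda\in\Irr(Z_p)\}$. The members of such a set agree on the $p$-regular elements, and their sum has values in $p\OO$. Both properties are preserved by a perfect isometry from $L_u$ to $\beta$ (see \cite{Broue}). So our sum splits into groups of $p$ terms with a common coefficient, and each group has values in $p\OO$.
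\end{proof}

\subsection{Step 5: Control the Galois action}
Let $\theta$ be the irreducible Brauer character of $b_D$. An element $s\in E$ is called \emph{good} if the extensions of $\theta$ to the preimage of $\langle s\rangle$ in $T$ are invariant under the preimage of $\C_E(s)$. By Clifford theory, $l(b)$ is the number of good classes of $E$ (Gallagher~\cite{Gallagher}).

\begin{Lemma}\label{galois}
Let $1\ne u\in D$. Then $\IBr(b_u)$ and the set of extensions of $\theta$ to $\C_T(u)$ are isomorphic $\N_T(\langle u\rangle)$-sets. If $l(b)=k(E)$, then $Q_{u^j}=Q_u$ whenever $u^j$ is $E$-conjugate to $u$. If in addition $E$ contains all scalars, then $Q_u$ is integral.
\end{Lemma}
\begin{proof}
The block of $\C_G(u)/\langle u\rangle$ dominated by $b_u$ has defect $1$. So sending a simple module to the head of its Green correspondent is a bijection $\IBr(b_u)\to\IBr(\beta_u)$ (see \cite[Chapter~V]{Alperin}). The Clifford correspondence identifies $\IBr(\beta_u)$ with the extensions of $\theta$. Both maps commute with conjugation. If $l(b)=k(E)$, then a generator of $\C_E(u)$ is good. Since $\N_E(\langle u\rangle)$ is abelian, it acts trivially on $\IBr(b_u)$. This gives $Q_{u^j}=Q_u$, and the last claim follows by Galois theory.
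\end{proof}

\section{Proof of Theorem~\ref{general}}
In each case we determine the rows of $B$ up to order and signs. The same argument applies to $b$, and Lemma~\ref{crit} then gives the isotypy. Changing the sign of a row affects neither \eqref{orth} nor Lemma~\ref{cubic}. We drop the indices $u$ and $\chi$, and unspecified sums run over the rows. If $\mathcal U=\{u,v\}$, then primes refer to $v$.

If $e=2$, we record a row $(r_1,r_2)$ of $Q_u$ as $(a,d):=(r_1+r_2,r_1-r_2)$. Then \eqref{orth} becomes
\begin{equation}\label{two}
\sum|a|^2=2p^2,\qquad\sum|d|^2=2p,\qquad\sum a\overline d=0.
\end{equation}
Integral rows lie in the hexagonal lattice $\Lambda:=\{(a,d)\in\ZZ^2:a\equiv d\pmod2\}$ with norm $n(a,d):=(a^2+3d^2)/4$. The non-zero norms are $1,3,4,7,\ldots$. The vectors of norm $1$ are $\pm(1,\pm1)$ and $\pm(2,0)$, and those of norm $3$ are $\pm(3,\pm1)$ and $\pm(0,2)$. For integral $Q_u$ we have $\sum n(a,d)=(p^2+3p)/2$.

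\subsection{The case $p=3$}
By the results quoted in Step~1 we may assume that $|E|>4$. So $E$ is one of $Z_8$, $Q_8$, $D_8$ and $SD_{16}$, and $-1\in E$. Only $D_8$ has a non-trivial Schur multiplier. We choose the signs of the rows such that $a\equiv1\pmod\pp$.

If $E$ is $Z_8$ or $Q_8$, then $E$ is regular on $D\setminus\{1\}$. The rows are integers $1$ or $-2$ whose squares add up to $9$, so they are determined by $k(B)$.

Let $E$ be $SD_{16}$ or $D_8$, and suppose that $l(b)=k(E)$. Then $e=2$, $k(B)=9$ and $Q_u$ is integral. As $\sum n(a,d)=9$, every row is one of $(1,1)$, $(1,-1)$ and $(-2,0)$. By \eqref{two}, each occurs three times. This settles $SD_{16}$, which is transitive on $D\setminus\{1\}$. For $D_8$ we have $\mathcal U=\{u,v\}$. The only linear relation between the three vectors is that their sum vanishes. Hence $Q_u^{\mathrm T}Q_v=0$ forces each of the nine combinations $(a,d;a',d')$ to occur once.

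There remains $E\cong D_8$ with non-trivial cocycle. Here $l(b)=2$ and $k(B)=6$, and the involutions of $E$ are not good. By Lemma~\ref{galois}, $-1$ swaps the two elements of $\IBr(b_u)$. The underlying Brauer tree is a line with two edges. So up to a common sign, $\IBr(b_u)$ consists of two of $\phi_1$, $\phi_2$ and $-\phi_1-\phi_2$. The perfect self-isometries of $S_3$ permute these three functions arbitrarily, so we may use $\pm\IBr(b_u)$ as our standard basic set. Then $r_2=\overline{r_1}$, and $d=y\sqrt{-3}$ with integers $a\equiv y\pmod2$. By \eqref{two}, $\sum y^2=2$ and $\sum a^2=18$. Hence the rows of $Q_u$ are $(1,\sqrt{-3})$, $(1,-\sqrt{-3})$ and four times $(-2,0)$. The same holds for $v$. If $j$ rows have $a=a'=1$, then
\[0=\sum aa'=j-4(2-j)+4(2+j)=9j.\]
So $j=0$, which determines the rows of $B$.

\subsection{The case $p=5$}
The possible local structures for $D\cong Z_5\times Z_5$ are listed in \cite[Theorem~5]{AS}. Each of our five pairs appears there just once, with $E$ as in Table~\ref{tab}. The last column follows from \eqref{count}. In all cases $l(b)=k(E)$. The first four groups have center $Z_4$, which consists of the scalars, so the matrices $Q_u$ are integral for them. We choose the signs of the rows such that $a\equiv1$ or $2\pmod\pp$.

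\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$(k(b),l(b))$&$E$&$(e_u:u\in\mathcal R)$\\\hline
$(16,14)$&$\SL(2,3)*Z_4$&$(2)$\\
$(16,12)$&$Z_4\times S_3$&$(2,2)$\\
$(20,16)$&$\SL(2,3)\rtimes Z_4$&$(4)$\\
$(20,14)$&$Z_4\wr Z_2$&$(4,2)$\\
$(14,6)$&$D_{12}$&$(2,2,2,2)$\\\hline
\end{tabular}
\caption{the inertial quotients for $p=5$}\label{tab}
\end{table}

\paragraph{Sixteen characters.}
Here $e=2$ and $\sum(n(a,d)-1)=4$. So two rows of $Q_u$ have norm $3$ and the others have norm $1$. Since $a\ne0$ and $\sum d^2=10$, there are two rows $(-3,\pm1)$, eight rows $(1,\pm1)$ and six rows $(2,0)$. Let $x$ and $y$ be the sums of $d$ over the rows with $a=1$ and $a=-3$ respectively. Then $x-3y=\sum ad=0$, while Lemma~\ref{cubic} gives $x+3y\equiv\sum d^3/a\equiv0\pmod5$. As $|y|\le2$, we get $x=y=0$. This determines $Q_u$ and settles $E\cong\SL(2,3)*Z_4$.

For $E\cong Z_4\times S_3$ this description holds for $u$ and $v$, and $a\equiv a'\pmod5$. If $j$ rows have $a=a'=-3$, then
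\[0=\sum aa'=8+9j-12(2-j)+4(4+j)=25j.\]
So the rows with $a\ne1$ are $(-3,\pm1;2,0)$ and $(2,0;-3,\pm1)$, once each, and four times $(2,0;2,0)$. On the eight rows $(1,\pm1;1,\pm1)$ the sums of $d$, $d'$ and $dd'$ vanish. Hence every pair of signs occurs twice.

\paragraph{Twenty characters.}
Let $e_u=4$. We append the entry $r_0:=0$ to each row of $Q_u$ and regard the row as an element of $\ZZ^5/\ZZ(1,1,1,1,1)$. Let $\epsilon_0,\ldots,\epsilon_4$ be the unit vectors. We claim that each $\epsilon_i$ occurs twice and each $\epsilon_i+\epsilon_j$ ($i<j$) occurs once. Call these vectors \emph{short} and all other rows \emph{long}.

By \eqref{orth}, $\sum(r_i-r_j)^2=10$ for all $i\ne j$. It follows that
\[q(r):=(r_0-r_1)(r_2-r_3)\qquad\text{and}\qquad \nu(r):=\sum_{i<j}(r_i-r_j)^2=5\sum_ir_i^2-\Bigl(\sum_ir_i\Bigr)^2\]
satisfy $\sum q(r)=0$ and $\sum\nu(r)=100$. All these relations are symmetric in the five indices. We represent each row by a vector with $\sum_ir_i\in\{1,2\}$. Then $\nu(\epsilon_i)=4$, $\nu(\epsilon_i+\epsilon_j)=6$, and $\nu\ge14$ on long rows, with equality only for $\epsilon_i+\epsilon_j-\epsilon_k$. Since $\sum(\nu(r)-4)=20$, there are at most two long rows.

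Suppose that there are two, say $y$ and $z$. Then $\nu(y)=\nu(z)=14$, and all other rows have the form $\epsilon_i$, where $q$ vanishes. We may assume that $y=\epsilon_0+\epsilon_2-\epsilon_4$. Thus $q(y)=1$ and $q(z)=-1$. Lemma~\ref{cubic}, applied to $q(r)(r_i-r_j)$, gives $y_i-y_j\equiv z_i-z_j\pmod5$ for all $i,j$. But then $q(y)\equiv q(z)\pmod5$, a contradiction.

Suppose that there is just one long row $y$. The cubic $(r_i-r_j)(r_j-r_k)(r_k-r_i)$ vanishes on short rows, so by Lemma~\ref{cubic} it vanishes modulo $5$ on $y$. Since $|y_i-y_j|\le3$, the entries of $y$ take only two values. As $\nu(y)\le24$, we get $y=\pm2y'$ with $y'$ short. Replacing $y$ by four copies of $y'$ preserves the quadratic relations and the cubic congruences.

In any case we now have $m\in\{20,23\}$ short rows satisfying these relations. Let $b_{ij}$ be the multiplicity of $\epsilon_i+\epsilon_j$. The congruence for $q(r)(r_0-r_4)$ reads $b_{02}\equiv b_{03}\pmod5$. By symmetry, all ten $b_{ij}$ are congruent, so their sum is divisible by $5$. On the other hand, $100=4m+2\sum_{i<j}b_{ij}$. Hence $m=20$, there was no long row, and $\sum_{i<j}b_{ij}=10$. From $\sum q(r)=0$ we get $b_{02}+b_{13}=b_{03}+b_{12}$, and by symmetry at least three $b_{ij}$ are positive. So they are not all divisible by $5$, and consequently all equal $1$. Now $\sum(r_i-r_j)^2=10$ shows that each $\epsilon_i$ occurs twice. This proves the claim and settles $E\cong\SL(2,3)\rtimes Z_4$.

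For $E\cong Z_4\wr Z_2$ there is a second element $v$ with $e_v=2$. As $\sum n(a',d')=20$, all rows of $Q_v$ have norm $1$. Since $a\equiv a'\pmod5$, the rows of $B$ have the form $(\epsilon_i;1,\pm1)$ or $(\epsilon_i+\epsilon_j;2,0)$. The column $d'$ is orthogonal to each $r_i-r_j$ and to $a'$. Hence the two rows belonging to $\epsilon_i$ have opposite $d'$, and the rows are determined.

\paragraph{Fourteen characters.}
Here $E\cong D_{12}$ is the Weyl group of type $G_2$, acting on its root lattice modulo $5$. We take $\mathcal R=\{u,u^2,v,v^2\}$ for a short root $u$ and a long root $v$. Since $-1\in E$, Lemma~\ref{galois} shows that $Q_u$ is real. Its rows can be written as
\[(a,d)=\tfrac12(x+s\sqrt5)\qquad\text{with}\quad x=(\alpha,\gamma)\in\Lambda,\quad s=(\beta,\delta)\in\Lambda,\quad x\equiv s\pmod{2\Lambda}.\]
By Lemma~\ref{linear}(ii), $\alpha\equiv\alpha'\not\equiv0\pmod5$.

There is a second congruence. Let $\rho:=\zeta+\zeta^{-1}$ and $\rho':=\zeta^2+\zeta^{-2}$, so that $\rho-\rho'=\sqrt5$. On $(u,v)$ the four non-trivial $E$-orbit sums $\eta$ of $\Irr(D)$ take the values $(2\rho+\rho',2+2\rho')$, $(2+2\rho,2\rho+\rho')$ and their conjugates. Therefore
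\[\eta(v)-\eta(v^2)\equiv-2\bigl(\eta(u)-\eta(u^2)\bigr)\pmod{5\sqrt5}.\]
The same then holds for $g_\chi$. By Lemma~\ref{linear}(i), $g_\chi(u)-g_\chi(u^2)\equiv\alpha\beta\sqrt5\pmod5$, and similarly for $v$. We conclude that
\begin{equation}\label{beta}
\beta'\equiv-2\beta\pmod5.
\end{equation}

The relations \eqref{orth} for $u$ and $u^2$ give $\sum x^{\mathrm T}x=\operatorname{diag}(100,20)$ and $\sum s^{\mathrm T}s=\operatorname{diag}(20,4)$. The rows with $s\ne0$ come in Galois conjugate pairs $(x,\pm s)$. So there are four pairs, with $s=\pm(1,1)$, $\pm(1,-1)$ and twice $\pm(2,0)$. These eight rows have $n(x)\ge1$, and the six rational rows have $n(x)\ge4$. Since $\sum n(x)=40$, the total excess over these bounds is $8$. In particular, $n(x)\le3$ on each pair. As $x\equiv s\pmod{2\Lambda}$ and $\alpha\ne0$, the possibilities are
\[s=\pm(2,0),\ x=\pm(2,0)\qquad\text{or}\qquad s=\pm(1,\epsilon),\ x\in\{\pm(1,\epsilon),\pm(-3,\epsilon)\}\qquad(\epsilon=\pm1).\]
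The same holds for $v$. If $|\beta|=1$, then \eqref{beta} gives $|\beta'|=2$. Hence $\alpha\equiv\alpha'=\pm2\pmod5$, and so $x=\pm(-3,\epsilon)$. This uses up the excess, so the rational rows $(a,d)$ have norm $1$. After arguing likewise for $v$, we find the irrational rows of $B$ to be
\[\Bigl(\frac{-3+\tau}2,\ \epsilon\frac{1+\tau}2;\ 1-\tau,\ 0\Bigr),\qquad\Bigl(1+\tau,\ 0;\ \frac{-3+\tau}2,\ \epsilon\frac{1+\tau}2\Bigr)\qquad(\tau=\pm\sqrt5,\ \epsilon=\pm1).\]
The other six rows have the form $(1,\pm1;1,\pm1)$ or $(2,0;2,0)$. From $\sum d^2=10$ and $\sum ad=\sum a'd'=\sum dd'=0$ we see that each row of the first kind occurs exactly once. This completes the case $p=5$.

\subsection{The case $p=7$}\label{sec7}
We first identify $E$. Since $|E|\ge l(b)\ge21$ and $e_u$ divides $6$, the equations \eqref{count} give $|E|\in\{32,144\}$ if $l(b)=24$, and $|E|\in\{32,72,288\}$ if $l(b)=21$. A subgroup of order $32$ in $\GL(2,7)$ is semidihedral and has only $11$ classes, which is too few. By Dickson's classification, a $7'$-subgroup of $\GL(2,7)$ lies in $Z_6\wr Z_2$, in $\Gamma\mathrm L(1,49)$, or in $Z_3\times2.S_4$, where $2.S_4$ is the binary octahedral group. For $|E|=72$, \eqref{count} forces two orbits with $e=3$, and this excludes $Z_6\wr Z_2$. Hence:
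\begin{itemize}
\item if $l(b)=24$, then $E\cong Z_3\times2.S_4$ has one orbit on $D\setminus\{1\}$;
\item if $l(b)=21$, then $E\cong Z_3\times\SL(2,3)$ has two orbits on $D\setminus\{1\}$.
\end{itemize}
In both cases $e=3$, $l(b)=k(E)$ and $E$ contains the scalars. So $Q_u$ is integral.

Let $\omega$ be a primitive third root of unity. We record a row as $(a,d)$ with $d:=r_1+\omega r_2+\omega^2r_3$. Then $d\equiv a\pmod{1-\omega}$ in $\ZZ[\omega]$, and \eqref{orth} becomes
\[\sum a^2=147,\qquad\sum|d|^2=21,\qquad\sum d^2=\sum ad=0.\]
For integral columns the congruence of Lemma~\ref{cubic} holds modulo $7$, so we may use it in $\ZZ[\omega]/7\ZZ[\omega]$. Put
\[(\kappa,h):=\begin{cases}\bigl((a^2-1)/3,\ (|d|^2-1)/3\bigr)&\text{if }3\nmid a,\\\bigl((a^2-9)/3,\ |d|^2/3\bigr)&\text{if }3\mid a.\end{cases}\]
These are non-negative integers. For $|a|=1,\ldots,6$ we have $\kappa=0,1,0,5,8,9$, and $\kappa\ge21$ for $|a|\ge8$. Since $3(\kappa+8h)=a^2+8|d|^2-9$ and there are $27$ rows,
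\begin{equation}\label{budget}
\sum\kappa+8\sum h=24.
\end{equation}
We call an entry $a$ \emph{large} if $|a|\ge4$.

\begin{Lemma}\label{seven}
Suppose that at least three entries $a$ are large, or that each of the classes $\pm1$, $\pm2$, $\pm3$ modulo $7$ contains nine entries $a$. Then up to signs, $Q_u$ has six rows $(3,0)$ and, for each $i\in\{0,1,2\}$, three rows $(1,\omega^i)$, three rows $(-2,\omega^i)$ and one row $(4,\omega^i)$.
\end{Lemma}
\begin{proof}
Under the second hypothesis, $\sum a^2=9(1+4+9)+21$. So either the first hypothesis holds as well, or
\begin{equation}\label{five}
|a|\text{ takes the values }1,2,3,5\text{ with multiplicities }9,8,9,1.
\end{equation}
In all cases \eqref{budget} gives $|a|\le6$, $\sum\kappa\ge15$ and $\sum h\le1$. A row with $|d|^2=3$ would be the only one with irrational $d^3$, namely $d^3=\pm3\sqrt{-3}$. This contradicts $\sum d^3/a\equiv0$. Hence $d=0$ whenever $3\mid a$.

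In the other rows we choose the sign such that $a\equiv1\pmod3$. Then $d=y\omega^i$ with $y\in\{1,-2\}$, and $y=-2$ occurs at most once. We call $i$ the \emph{type} of the row. The quadratic relations and the congruences $\sum d^3/a\equiv\sum d^2\overline d/a\equiv0$ say that
\[\sum_{\text{type }i}y^2=7,\qquad\sum_{\text{type }i}\frac{y^3}a\equiv0\pmod7,\qquad A:=\sum_{\text{type }i}ay\ \text{ does not depend on }i.\]
Call a type \emph{regular} if $y=1$ in all its rows. A regular type has seven rows with $a\in\{1,-2,4,-5\}$. If $-2$, $4$, $-5$ occur with multiplicities $n_2$, $n_4$, $n_5$, then the congruence reads $2n_2+n_4+3n_5\equiv0\pmod7$. The type contributes $W:=n_2+5n_4+8n_5\le24$ to $\sum\kappa$. The solutions are:
\[\begin{array}{c|ccccccccc}
n_2n_4n_5&000&700&310&201&230&511&121&402&012\\\hline
W&0&7&8&10&17&18&19&20&21\\
A&7&-14&1&-5&10&-11&4&-17&-2
\end{array}\]
The values of $A$ are distinct, so all regular types belong to the same column.

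Suppose that $y=-2$ occurs. Then $\sum\kappa=16$, and the two regular types belong to one of the first three columns. None of these is compatible with \eqref{five}. So there are three large entries, and the rows with $\kappa>0$ have $a=4,4,4,-2$. Thus the regular types belong to the first column and $A=7$. The four rows of the remaining type have $a=4,4,4,-2$, which gives $A\in\{16,-2\}$, a contradiction.

Hence all types are regular, and six rows have $d=0$. If $n_6$ of them have $|a|=6$, then \eqref{budget} becomes $3W+9n_6=24$. So $W=8$ and $n_6=0$.
\end{proof}

\paragraph{Two orbits.}
Let $l(b)=21$. The integers $w:=(a-a')/7$ satisfy $\sum w^2=6$, and $w\ne0$ implies that $a$ or $a'$ is large. Suppose that $|w|=2$ in some row, say with $|a|\ge8$. By \eqref{budget}, $|a|\le9$ and no other entry $a$ is large. So $|a'|\ge5$ in this row, and $a'$ is also large in the two other rows with $w\ne0$. This contradicts Lemma~\ref{seven} for $v$.

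Thus $w\ne0$ in six rows, and Lemma~\ref{seven} applies to one of $u$ and $v$. It shows that this element accounts for exactly three large entries, so the lemma applies to the other one too. The six rows are therefore $(4,\omega^i;-3,0)$ and $(-3,0;4,\omega^i)$ for $i=0,1,2$. The remaining rows have $a=a'$. Three of them are $(3,0;3,0)$.

Let $X_{ij}$ and $Y_{ij}$ be the multiplicities of $(1,\omega^i;1,\omega^j)$ and $(-2,\omega^i;-2,\omega^j)$. All row and column sums of $X$ and $Y$ equal $3$. By Fourier inversion on $Z_3\times Z_3$, the relations $\sum dd'=\sum d\overline{d'}=0$ show that $X_{ij}+Y_{ij}=2$ for all $i,j$. In the same way, $\sum d^2d'/a\equiv\sum d^2\overline{d'}/a\equiv0$ shows that $X_{ij}-Y_{ij}/2$ is constant modulo $7$. So $Y_{ij}$ is constant modulo $7$, and $X_{ij}=Y_{ij}=1$. This proves (iii).

\paragraph{One orbit.}
Let $l(b)=24$. The group $E\cong Z_3\times2.S_4$ has trivial Schur multiplier. So the character degrees of $b$ are a fixed multiple of those of $D\rtimes E$. These are $1,2,3,4,48$ with multiplicities $6,9,6,3,3$, and each class $\pm1$, $\pm2$, $\pm3$ modulo $7$ contains nine of them. By (IN) and Lemma~\ref{linear}(ii), both $B$ and $b$ satisfy the second hypothesis of Lemma~\ref{seven}. This proves (iv) and completes the proof of Theorem~\ref{general}.

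It remains to justify (IN) for the three blocks in Step~1. In each case this is a statement about $27$ degrees in the ATLAS. It follows from Uno's conjecture \cite{Uno}, which An and Wilson \cite{AW1,AW2} proved for $BM$, $2.BM$ and $M$ at $p=7$. For each residue $r$, one counts the characters $\psi$ of a chain stabilizer $N$ which lie in blocks inducing $B$ and satisfy $(|N|/\psi(1))_{p'}\equiv\pm r$. The conjecture says that the alternating sum of these numbers over the classes of chains of $p$-subgroups vanishes. Since $E$ is transitive, only the chains of $B$-subpairs $1$, $1<P$, $1<P<D$ and $1<D$ contribute, where $P=\langle u\rangle$.

The two middle terms cancel. Indeed, the characters which are non-trivial on $P$ are induced from $b_u$ and $\beta_u$. By the $*$-construction, they yield the same residues as the blocks of $\C_G(P)/P$ and $\C_H(P)/P$ dominated by $b_u$ and $\beta_u$. The other characters lie in blocks of $\N_G(P)/P$ and $\N_H(P)/P$. In both cases we are comparing Brauer correspondents of defect $1$, and these satisfy (IN) by \cite[Theorem~2.1]{IN}. The two outer terms now give (IN) for $B$. This finishes the proof of Theorem~\ref{main}.

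\section{Concluding remarks}
The cubic congruence cannot be dropped from the argument. For $p=5$ and $k(B)=16$, take seven rows $(1,1)$, one row $(1,-1)$, six rows $(2,0)$ and two rows $(-3,1)$. They satisfy \eqref{two}, and even their residues $a$ are the correct ones, but $\sum d^3/a\not\equiv0\pmod5$.

Likewise, our method needs some extra hypothesis in Theorem~\ref{general}(iv). Seven rows $(1,\omega^i)$ for each $i$, five rows $(3,0)$ and one row $(9,0)$ make up $27$ rows which satisfy all quadratic and cubic relations.

By \eqref{count}, the assumption $k(B)=k(b)$ in Theorem~\ref{general} is equivalent to Alperin's weight conjecture for $B$. In view of \cite{OpenAI} it can therefore be omitted. In particular, the types $22$, $33$, $36$, $38$ and $40$ in \cite[Theorem~5]{AS} admit an isotypy in every finite group.

\end{document}
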